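# The Multi-particle Spectrum of Jordanian-twisted Hamiltonians in the Unfolded Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Unfolded Quantization associates non-additive multi-particle Hamiltonians with a Drinfel'd twist. For the Jordanian twist, the deformed harmonic oscillator is known to be formally similar to a Hermitian operator. We construct self-adjoint Jordanian Hamiltonians for every homogeneous confining potential, in any dimension, for any number of bosons or fermions and any deformation parameter $\xi>0$. We prove that the twist destroys confinement: once the total dimension exceeds the degree of the potential, the essential spectrum is a half-line whose threshold is fixed by a Hardy constant. We determine this constant for large particle number. This gives the lowest energy asymptotically, uniformly in $\xi$, and a critical particle number beyond which there is no ground state. The harmonic oscillator is solved exactly in every multi-particle sector. Its entire Fock space contains only finitely many bound states.

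## 1. Introduction

This paper determines the spectral effects of the interactions induced by a Jordanian twist in the Unfolded Quantization, the framework presented by Toppan in [1] (see also [2, 3]).

The problem arises as follows. In this framework the undeformed Hamiltonian is a primitive element of the enveloping algebra of a dynamical Lie algebra. A twist deforms it, and the coproduct then produces non-additive multi-particle Hamiltonians which are symmetric under particle exchange. For the Jordanian twist, [1, 3] show that the deformed harmonic oscillator is pseudo-Hermitian, and [3] writes down its two- and three-particle Hamiltonians. These algebraic results do not give the spectrum. They also leave open whether the deformed potential still confines, and what happens for other potentials or for many particles.

The closest later results are due to Kuznetsova and Toppan. In [4] they computed two-particle spectra for the abelian twist, leaving non-abelian twists for future work. In [5] they studied pseudo-Hermiticity, bounded momenta and nonlinear addition laws for Jordanian twists of the Poincaré algebra. For a single particle, Mignemi [6] solved the one-dimensional anti-Snyder oscillator. It has finitely many bound states, as does the oscillator on the hyperbolic plane [7], and the radial equations of our Section 5 are of the same hypergeometric type. The Jordanian quantum algebra has also been used to build classical integrable chains [8] and one-body $\mathcal{PT}$-symmetric models [9]. To our knowledge, the multi-particle spectral problem of [1, 3] has not been treated.

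We consider any positive potential which is homogeneous of degree $2\lambda>0$. Let $E_N^0$ be the undeformed ground-state energy of $N$ bosons or fermions, and let $T_N=\lambda E_N^0/(1+\lambda)$ be its kinetic part. Our main result is that the lowest energy of the twisted system satisfies

$$
E_N(\xi)=(1+o(1))\,\mathcal E_N(\xi),\qquad 
\mathcal E_N(\xi)=
\begin{cases}
E_N^0, & \xi T_N\le 1,\\[4pt]
\dfrac1\xi+\dfrac{T_N}{\lambda}(\xi T_N)^\lambda, & \xi T_N\ge 1,
\end{cases}
\tag{1}
$$

as $N\to\infty$, uniformly in $\xi>0$. Asymptotically, the ground state disappears at $\xi T_N=1$.

Section 2 constructs the Hamiltonians and Section 3 finds their essential spectrum. Section 4 proves (1) and locates the critical particle number. Section 5 solves the oscillator.

## 2. The Unfolded Quantization of a homogeneous potential

Let $v$ be a function on $\mathbb R^d$, smooth and strictly positive away from the origin, with $v(sx)=s^{2\lambda}v(x)$ for $s>0$. No rotational symmetry is assumed. The dynamical Lie algebra is generated by the Heisenberg algebra and by primitive elements whose commutators are read from

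$$
H=\frac{\vec p^{\,2}}{2\hbar},\qquad D=\frac{\vec x\cdot\vec p+\vec p\cdot\vec x}{4\hbar},\qquad V=\frac{v(x)}{\hbar}.
$$

This is the normalization of [3]. We only need the relations $[D,H]=iH$ and $[D,V]=-i\lambda V$. The undeformed Hamiltonian is $H+V$.

The Jordanian twist is $\mathcal F=\exp(-iD\otimes\ln\eta)$, with $\eta=1+\xi H$ and $\xi>0$. It maps a generator $g$ to

$$
g^{\mathcal F}=\sum_{k\ge0}\frac1{k!}\,(i\,\mathrm{ad}_D)^k(g)\,(\ln\eta)^k .
$$

Hence $H^{\mathcal F}=H\eta^{-1}$ and $V^{\mathcal F}=V\eta^\lambda$. As in [1], the resummed series are understood as functions of the positive operator $H$.

The deformed and undeformed coproducts give unitarily equivalent operators [3, Appendix], so we use the undeformed one. Being an algebra homomorphism, it replaces each primitive element by its sum over the particles. From now on we set $\hbar=1$ on each particle and write

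$$
H=\tfrac12\sum_{a=1}^N\vec p_a^{\,2},\qquad V=\sum_{a=1}^N v(x_a),\qquad \eta=1+\xi H,\qquad n=Nd .
$$

The $N$-particle Hamiltonian is then

$$
\mathbf H_N^{\mathcal F}=H^{\mathcal F}+V\eta^\lambda,\qquad H^{\mathcal F}=\frac{H}{1+\xi H}.
\tag{2}
$$

It commutes with permutations. We let it act on $\mathcal H_N$, which denotes either the symmetric or the antisymmetric subspace of $L^2(\mathbb R^n)$. The Schwartz functions in $\mathcal H_N$ are denoted by $\mathcal S_N$. For fixed $N$, the function $V$ lies between two positive multiples of $|x|^{2\lambda}$.

The operator (2) is pseudo-Hermitian with metric $\eta^\lambda$. Its Hermitian counterpart is

$$
A_N=\eta^{\lambda/2}\,\mathbf H_N^{\mathcal F}\,\eta^{-\lambda/2}=H^{\mathcal F}+\eta^{\lambda/2}V\eta^{\lambda/2}.
$$

To define it precisely, consider the positive quadratic form

$$
q[\psi]=\langle\psi,H^{\mathcal F}\psi\rangle+\|V^{1/2}\eta^{\lambda/2}\psi\|^2,\qquad \psi\in\mathcal S_N .
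\tag{3}
$$

The first term is bounded. Suppose that $\psi_j\to0$ and $V^{1/2}\eta^{\lambda/2}\psi_j\to g$ in $L^2$. Then $\eta^{\lambda/2}\psi_j$ tends to zero as a distribution, and to $V^{-1/2}g$ locally in $L^2$ away from the origin. Thus $g=0$ and $q$ is closable.

We define $A_N$ as the positive self-adjoint operator associated with the closure of $q$. Then $\mathbf H_N^{\mathcal F}$ is self-adjoint for the inner product $\langle\,\cdot\,,\eta^\lambda\,\cdot\,\rangle$ and has the same spectrum as $A_N$. No smallness of $\xi$ is required. We put $E_N(\xi)=\inf\operatorname{spec}A_N$.

Among polynomial potentials, homogeneity is forced if the metric is to be a function of $H$, as it is in [1].

**Proposition.** *Let $v$ be any real polynomial and let $N=1$. There is a smooth function $f>0$ for which $f(H)\mathbf H_1^{\mathcal F}$ is formally symmetric if and only if $v-v(0)$ is homogeneous.*

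Sufficiency follows from (2). For necessity, write $v=\sum_k v_k$ with $v_k$ homogeneous of degree $k$, so that $V^{\mathcal F}=\sum_kv_k\eta^{k/2}$. Symmetry requires

$$
\sum_{k\ge1}\left(f\,v_k\,\eta^{k/2}-\eta^{k/2}\,v_k\,f\right)=0 .
$$

In momentum space the $k$-th term is a differential operator of order at most $k-1$. Its symbol of order $k-1$ is

$$
i f^2\,\frac{d}{dH}\!\left(\frac{\eta^{k/2}}{f}\right)\,p\cdot\nabla v_k(x).
$$

For the largest $k\geq 1$ with $v_k\ne0$ this symbol must vanish, so $f$ is proportional to $\eta^{k/2}$. The $k$-th term is then zero. If another $v_{k'}$ with $k'\ge1$ were nonzero, the same argument applied to the largest such $k'$ would make $f$ proportional to $\eta^{k'/2}$, a contradiction. ∎

## 3. The Jordanian twist: loss of confinement

In this section we assume $n>2\lambda$. The spectrum is governed by two constants which do not depend on $\xi$.

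The first is the constant of the uncertainty relation,

$$
\beta_N=\inf\left\{\langle u,Hu\rangle^\lambda\langle u,Vu\rangle:\ u\in\mathcal S_N,\ \|u\|=1\right\}.
\tag{4}
$$

Let $U_s$ be the unitary dilation with $U_s^{-1}HU_s=sH$ and $U_s^{-1}VU_s=s^{-\lambda}V$. It leaves the product in (4) unchanged and gives $\langle u,Hu\rangle$ any positive value. Therefore $E_N^0=\min_{\tau>0}(\tau+\beta_N\tau^{-\lambda})$. The minimum is at $\tau=T_N$, and

$$
\beta_N=T_N^{1+\lambda}/\lambda .
\tag{5}
$$

The second is $b_N=\|Q\|^{-2}$, where $Q=H^{-\lambda/2}V^{-1/2}$ is initially defined on the dense subspace $V^{1/2}\mathcal S_N$ of $\mathcal H_N$. It is the best constant in the two equivalent Hardy inequalities

$$
V\ge b_NH^{-\lambda},\qquad H^\lambda\ge b_NV^{-1}.
\tag{6}
$$

Jensen's inequality gives $b_N\le\beta_N$.

**Lemma.** *The operator $Q$ is bounded and commutes with dilations, and $\operatorname{spec}Q^\dagger Q=[0,1/b_N]$.*

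Commutation with dilations follows from the scaling laws. For the rest we diagonalize the dilations, as Herbst did for the usual fractional Hardy inequality [11]. The kernel of $Q^\dagger Q$ is a positive multiple of $V(x)^{-1/2}|x-x'|^{2\lambda-n}V(x')^{-1/2}$. Put $x=e^y\hat x$ with $|\hat x|=1$, and use the unitary map $g\mapsto e^{ny/2}g(e^y\hat x)$. The kernel becomes a multiple of

$$
V(\hat x)^{-1/2}\,\bigl(2\cosh(y-y')-2\hat x\cdot\hat x'\bigr)^{\lambda-n/2}\,V(\hat x')^{-1/2}.
$$

This is a convolution in $y$ with operators $k(y)$ acting on the sphere. Permutations act only on $\hat x$, so $k(y)$ can be restricted to the chosen symmetry sector. The Schur test gives

$$
\|k(y)\|\le C\int_{S^{n-1}}(2\cosh y-2\hat x\cdot\hat x')^{\lambda-n/2}\,d\hat x' .
$$

The right side is integrable near $y=0$ because $\lambda>0$, and at infinity because $n>2\lambda$.

The Fourier transform $\hat k(\nu)$ is therefore bounded and norm-continuous, and it tends to zero at infinity. Its values are positive operators whose spectra lie in $\operatorname{spec}Q^\dagger Q$. The continuous function $\|\hat k(\nu)\|$ has maximum $1/b_N$, so it takes every value in $(0,1/b_N]$. This proves the Lemma. ∎

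We now introduce

$$
G_\xi(b)=\min_{0<\tau\le1/\xi}\left(\tau+b\,\tau^{-\lambda}\right).
$$

The constraint expresses the bound $H^{\mathcal F}<1/\xi$. A similar constrained energy appears, for commuting light-cone momenta, in [5]. By (5), $G_\xi(\beta_N)=\mathcal E_N(\xi)$.

**Theorem 1.** *Let $Nd>2\lambda$ and $\xi>0$.*

*(a) The lowest energy satisfies $G_\xi(b_N)\le E_N(\xi)\le G_\xi(\beta_N)$.*

*(b) The essential spectrum of $A_N$ is $[\Sigma_N,\infty)$, where $\Sigma_N=\xi^{-1}+b_N\xi^\lambda$.*

*(c) If $\lambda b_N\xi^{1+\lambda}\ge1$, this half-line is the whole spectrum and $\Sigma_N$ is not an eigenvalue.*

*The lower bound.* Apply (6) to $\eta^{\lambda/2}\psi$ in (3). This gives

$$
q[\psi]\ge\langle\psi,\Phi(H^{\mathcal F})\psi\rangle,\qquad \Phi(\tau)=\tau+b_N\tau^{-\lambda}.
\tag{7}
$$

By Fatou's lemma, (7) extends to the whole form domain. It implies the lower bound in (a).

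*The upper bound.* Take a normalized $u\in\mathcal S_N$ and write $\langle\cdot\rangle$ for expectation values in $u$. Put $t=\langle H\rangle$, $\tau=t/(1+\xi t)$ and $\psi=\eta^{-\lambda/2}u$.

As functions of $H$, the operator $H^{\mathcal F}$ is increasing and concave, while $\eta^{-\lambda}$ is decreasing and convex. Chebyshev's correlation inequality and Jensen's inequality give

$$
\langle H^{\mathcal F}\eta^{-\lambda}\rangle\le\tau\langle\eta^{-\lambda}\rangle,\qquad \langle\eta^{-\lambda}\rangle\ge(1+\xi t)^{-\lambda}.
$$

Consequently

$$
\frac{q[\psi]}{\|\psi\|^2}=\frac{\langle H^{\mathcal F}\eta^{-\lambda}\rangle+\langle V\rangle}{\langle\eta^{-\lambda}\rangle}\le\tau+t^\lambda\langle V\rangle\,\tau^{-\lambda}.
$$

Dilating $u$ keeps $t^\lambda\langle V\rangle$ fixed and moves $\tau$ over all of $(0,1/\xi)$. Taking the infimum completes (a).

*There is no essential spectrum below $\Sigma_N$.* Let $P_h$ be the projection onto $H\le h$. Let $\vartheta_L(x)$ be smooth and compactly supported, with values in $[0,1]$, and equal to $1$ for $|x|\le L$. Since $\eta\ge1$ and $V\ge c|x|^{2\lambda}$,

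$$
\|P_h\psi\|\le\|P_h\eta^{\lambda/2}\psi\|\le\|P_h\vartheta_L\eta^{\lambda/2}\psi\|+CL^{-\lambda}q[\psi]^{1/2}.
\tag{8}
$$

The operator $P_h\vartheta_L\eta^{\lambda/2}$ has a square-integrable kernel in momentum space, so it is compact.

If $E$ is in the essential spectrum, there are unit vectors $\psi_j$ tending weakly to zero with $q[\psi_j]\to E$. Letting first $j$ and then $L$ tend to infinity in (8), we find $P_h\psi_j\to0$ for every $h$. The function $\Phi(H^{\mathcal F})$ is positive and tends to $\Sigma_N$ as $H\to\infty$. Hence (7) gives $E\ge\Sigma_N$.

*Every $E\ge\Sigma_N$ is in the spectrum.* Put $z=(E-\xi^{-1})\xi^{-\lambda}\ge b_N$. Then

$$
(H^{\mathcal F}-E)(H^{\mathcal F})^\lambda=-z+r(H),
$$

where $r$ is bounded and vanishes at infinity. For $\psi\in\mathcal S_N$ let $g_\psi=V^{1/2}\eta^{\lambda/2}\psi$. We have $\psi=(H^{\mathcal F})^{\lambda/2}Qg_\psi$, and therefore

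$$
q(\phi,\psi)-E\langle\phi,\psi\rangle=\bigl\langle g_\phi,\bigl(1-zQ^\dagger Q+Q^\dagger r(H)Q\bigr)g_\psi\bigr\rangle .
\tag{9}
$$

Given $\epsilon>0$, the Lemma provides a unit vector $g\in V^{1/2}\mathcal S_N$ with $\|(1-zQ^\dagger Q)g\|<\epsilon$. Define $\psi_s\in\mathcal S_N$ by $g_{\psi_s}=U_sg$. As $s\to\infty$, dominated convergence gives

$$
\|r(H)QU_sg\|=\|r(sH)Qg\|\to0,\qquad \|\psi_s\|^2\to\xi^{-\lambda}\|Qg\|^2\ge\frac{1-\epsilon}{z\,\xi^{\lambda}}.
\tag{10}
$$

For large $s$, the modulus of (9) with $\psi=\psi_s$ is thus at most $2\epsilon\,q[\phi]^{1/2}$. This bound extends to every $\phi$ in the form domain.

If $E$ were outside the spectrum, the choice $\phi=(A_N-E)^{-1}\psi_s$ would give

$$
\|\psi_s\|\le2\epsilon\,\|A_N^{1/2}(A_N-E)^{-1}\| .
$$

For small $\epsilon$ this contradicts (10). A half-line has no isolated points, so (b) follows.

*Absence of a ground state.* Under the hypothesis of (c), $\Phi$ is strictly decreasing on $(0,1/\xi)$. Then (7) gives $q[\psi]>\Sigma_N\|\psi\|^2$ for every nonzero $\psi$. Together with (b), this proves (c). ∎

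The undeformed Hamiltonian has a purely discrete spectrum. Theorem 1 shows that this property is lost for every $\xi>0$. Since $\Sigma_N>1/\xi$, the effect cannot be seen by expanding a fixed level in powers of $\xi$.

## 4. The Jordanian twist: the critical number of particles

Let $e_1\le e_2\le\dots$ be the undeformed one-particle eigenvalues. Then $E_N^0=Ne_1$ for bosons and $E_N^0=e_1+\dots+e_N$ for fermions, so $\beta_N$ is known from (5). We now show that the two bounds in Theorem 1(a) agree for large $N$. Large-$N$ limits of a different family of Hardy constants, with singular pair weights, were obtained in [10].

**Theorem 2.** *For bosons and for fermions, $\theta_N=b_N/\beta_N$ tends to $1$ as $N\to\infty$. If $\lambda\ge1/2$, then*

$$
1-\theta_N=O(N^{-\gamma}),\qquad \gamma=\min\left\{1,\frac{1+\lambda}{2\lambda}\right\}.
$$

*Moreover, for every $\lambda>0$ the following statements hold.*

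*(a) For $Nd>2\lambda$ and all $\xi>0$, one has $\theta_N\,\mathcal E_N(\xi)\le E_N(\xi)\le\mathcal E_N(\xi)$. In particular (1) holds.*

*(b) For each $\xi>0$, only finitely many of the $A_N$ have a ground state. If $N_c(\xi)$ is the largest such $N$, then $\xi\,T_{N_c(\xi)}\to1$ as $\xi\to0$.*

The limit of $\theta_N$ is obtained in three steps.

*Step 1: a Lipschitz radius.* We claim that for each $\delta>0$ there is a permutation-invariant Lipschitz function $R$ on $\mathbb R^n$ with

$$
V\le R^{2\lambda}\le(1+\delta)V,\qquad |\nabla R|\le M=C_\delta\,N^{(1-\lambda)_+/(2\lambda)},
\tag{11}
$$

where $C_\delta$ does not depend on $N$. We use the elementary inequality

$$
\sum_a|x_a-x'_a|^{2\lambda}\le N^{(1-\lambda)_+}|x-x'|^{2\lambda}.
\tag{12}
$$

Put $R_0=V^{1/(2\lambda)}$. If $\lambda\ge1/2$, then $R_0$ is the $\ell^{2\lambda}$ norm of the numbers $v(x_a)^{1/(2\lambda)}$, and $v^{1/(2\lambda)}$ is Lipschitz. By Minkowski's inequality and (12), the choice $R=R_0$ satisfies (11) even with $\delta=0$.

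For general $\lambda$ and any $\delta'>0$, there is a constant $C$ such that

$$
v(x')\le(1+\delta')v(x)+C|x-x'|^{2\lambda},\qquad x,x'\in\mathbb R^d .
$$

By homogeneity it suffices to check this for $|x|^2+|x'|^2=1$. There, the compact set on which $v(x')\ge(1+\delta')v(x)$ does not meet the diagonal, so $|x-x'|$ is bounded below on it.

Now sum over the particles, use (12) and take the power $1/(2\lambda)$. For any $\delta''>0$ this yields

$$
R_0(x')\le(1+\delta'')R_0(x)+M|x-x'|,\qquad x,x'\in\mathbb R^n,
$$

with $M$ of the form stated in (11). The function $R(x)=\sup_{x'}\,[R_0(x')-M|x-x'|]$ is permutation-invariant and $M$-Lipschitz, and it lies between $R_0$ and $(1+\delta'')R_0$. This proves the claim.

Since $E_N^0\ge Ne_1$, formula (5) shows that, for fixed $\delta$,

$$
\varepsilon=M\beta_N^{-1/(2\lambda)}=O(N^{-\gamma}).
\tag{13}
$$

*Step 2: from the uncertainty relation to a Hardy inequality.* We use IMS localization [12] in the variable $\ln R$. Let $u\in\mathcal H_N$ be Lipschitz, with compact support away from the origin. Let $\chi^2$ be the centred Gaussian probability density of variance $w$. Put

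$$
u_y=\chi(\ln R-y)\,u,\qquad I=\|R^{-1}u\|^2 .
$$

Each $u_y$ belongs to $\mathcal H_N$. Since $\int\chi\chi'=0$ and $\int\chi'^2=1/(4w)$,

$$
\int\langle u_y,Hu_y\rangle\,dy\le\langle u,Hu\rangle+\frac{M^2}{8w}\,I .
$$

The uncertainty relation (4) extends to $u_y$ by mollification. Together with $V\le R^{2\lambda}$, it gives

$$
\beta_N^{\frac1{1+\lambda}}e^{-2y}\|u_y\|^2\le\langle u_y,Hu_y\rangle^{\frac\lambda{1+\lambda}}\left(e^{-2(1+\lambda)y}\|R^\lambda u_y\|^2\right)^{\frac1{1+\lambda}} .
$$

Integrate over $y$, using Hölder's inequality and $\int\chi(\ln R-y)^2e^{-ky}dy=R^{-k}e^{k^2w/2}$. The result is

$$
\beta_N^{\frac1{1+\lambda}}e^{2w}I\le\left(\langle u,Hu\rangle+\frac{M^2}{8w}I\right)^{\frac\lambda{1+\lambda}}\left(e^{2(1+\lambda)^2w}I\right)^{\frac1{1+\lambda}},
$$

which is equivalent to

$$
\langle u,Hu\rangle\ge\beta_N^{1/\lambda}\left(e^{-2(1+\lambda)w}-\frac{\varepsilon^2}{8w}\right)I .
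$$

With $e^{-t}\ge1-t$ and the choice $w=\varepsilon/(4\sqrt{1+\lambda})$, we obtain

$$
\langle u,Hu\rangle\ge\beta_N^{1/\lambda}\left(1-\varepsilon\sqrt{1+\lambda}\right)\|R^{-1}u\|^2 .
\tag{14}
$$

*Step 3: passing to the power $\lambda$.* We iterate (14), following the method of Davies and Hinz for Rellich inequalities [13]. Fix an integer $m\ge\lambda/2$ and put

$$
a=\beta_N^{1/\lambda}\left(1-\varepsilon\sqrt{1+\lambda}-\tfrac12(2m-1)^2\varepsilon^2\right).
$$

Take $N$ so large that $a>0$ and $n>4m$. Let $u\in\mathcal H_N$ be smooth, with compact support away from the origin. For $s=1,3,\dots,2m-1$, integration by parts and (14) give

$$
\operatorname{Re}\langle R^{-2s}u,Hu\rangle=\langle R^{-s}u,HR^{-s}u\rangle-\tfrac12\|u\nabla R^{-s}\|^2\ge a\,\|R^{-s-1}u\|^2 .
$$

The left side is at most $\|R^{-s-1}u\|\,\|R^{-s+1}Hu\|$. Hence $a\|R^{-s-1}u\|\le\|R^{-s+1}Hu\|$. Applying this successively to $u,Hu,\dots,H^{m-1}u$, with decreasing $s$, we get

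$$
a^m\|R^{-2m}u\|\le\|H^mu\| .
$$

Because $n>4m$, the functions considered form a core for $H^m$. The inequality therefore holds on the whole domain of $H^m$.

The Heinz inequality [14] states that if $B,C$ are positive self-adjoint operators with $\|Bu\|\le\|Cu\|$ on the domain of $C$, then $\|B^\alpha u\|\le\|C^\alpha u\|$ for $0\le\alpha\le1$. With $\alpha=\lambda/(2m)$ it gives

$$
H^\lambda\ge a^\lambda R^{-2\lambda}\ge\frac{a^\lambda}{1+\delta}\,V^{-1}.
$$

Comparing with (6), we conclude that

$$
\frac{1}{1+\delta}\left(1-\varepsilon\sqrt{1+\lambda}-\tfrac12(2m-1)^2\varepsilon^2\right)^{\lambda}\le\theta_N\le1 .
\tag{15}
$$

Letting $N\to\infty$ and then $\delta\to0$ shows that $\theta_N\to1$. For $\lambda\ge1/2$ we take $\delta=0$, and (13) gives the stated rate.

*Proof of (a) and (b).* Statement (a) follows from Theorem 1(a), since $G_\xi(\theta b)\ge\theta\,G_\xi(b)$ for $\theta\le1$.

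For (b), put $t=\xi T_N$ and fix $0<\epsilon<1/2$. By (5),

$$
\lambda b_N\xi^{1+\lambda}=\theta_Nt^{1+\lambda},\qquad \Sigma_N\ge\theta_NT_N\left(\frac1t+\frac{t^\lambda}{\lambda}\right).
$$

The function in parentheses decreases strictly on $(0,1]$ to the value $1+1/\lambda=E_N^0/T_N$. Since $\theta_N\to1$, there is an $N_0$, independent of $\xi$, such that for $N\ge N_0$:

- If $t\ge1+\epsilon$, then Theorem 1(c) applies and there is no ground state.
- If $t\le1-\epsilon$, then $E_N(\xi)\le E_N^0<\Sigma_N$, so $E_N(\xi)$ is an isolated eigenvalue.

The sequence $T_N$ increases to infinity, so $N_c$ is finite. Also $T_{N+1}/T_N\to1$. This is immediate for bosons, and for fermions it follows from the Weyl estimate $e_j\asymp j^{2\lambda/((1+\lambda)d)}$.

For small $\xi$, the largest $N$ with $\xi T_N\le1-\epsilon$ therefore exceeds $N_0$ and satisfies $\xi T_N\ge1-2\epsilon$. It follows that $1-2\epsilon\le\xi T_{N_c}<1+\epsilon$, which proves (b). ∎

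For bosons, Theorem 2 gives

$$
N_c(\xi)\sim\frac{1+\lambda}{\lambda\,e_1\,\xi}\qquad(\xi\to0).
\tag{16}
$$

At fixed $\xi$ their lowest energy grows like $N^{1+\lambda}$, so it is not extensive. With the scaling $\xi=\zeta/N$, formula (1) gives

$$
\lim_{N\to\infty}\frac{E_N(\zeta/N)}{N}=\mathcal E_1(\zeta).
$$

This limit equals the undeformed value $e_1$ for all $\zeta\le1/T_1$. At $\zeta=1/T_1$ its first derivative is continuous and its second derivative jumps by $(1+\lambda)T_1^3$.

## 5. The Jordanian twist: exact solution of the harmonic oscillator

We now take $v(x)=\omega^2x^2/2$, so that $\lambda=1$. The model of [1, 3] has $\omega=1$. No restriction on $Nd$ is needed here. Put

$$
\kappa=\sqrt{1+\frac{4}{\xi^2\omega^2}} .
$$

Permutations act as orthogonal maps of $\mathbb R^n$. The space $\mathcal H_N$ is therefore an orthogonal sum of channels $\{Y(p)f(H)\}$. Here $Y$ runs over an orthonormal basis of the homogeneous harmonic polynomials on $\mathbb R^n$ with the chosen permutation symmetry. If $Y$ has degree $l$, we put $\mu=l+Nd/2$. In this channel the undeformed oscillator has the simple eigenvalues

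$$
E^0_{j,l}=\omega(2j+\mu),\qquad j=0,1,2,\dots
$$

**Theorem 3.** *For all $N$, $d$ and $\xi>0$, the operator $A_N$ is essentially self-adjoint on the smooth functions of compact support in momentum space. In a channel of degree $l$, its spectrum consists of the absolutely continuous part*

$$
\left[\frac1\xi+\frac{\xi\omega^2}{4}(\mu-1)^2,\ \infty\right)
\tag{17}
$$

*and of the simple eigenvalues*

$$
E_{j,l}=\sqrt{1+\frac{\xi^2\omega^2}{4}}\;E^0_{j,l}-\frac\xi4\left[(E^0_{j,l})^2-\omega^2\mu(\mu-2)\right],\qquad 2j+\mu<\kappa .
\tag{18}
$$

*There is no singular continuous spectrum. The corresponding eigenfunctions of $\mathbf H_N^{\mathcal F}$ are*

$$
Y(p)\,(1+\xi H)^{-(\kappa+1)/2}\;{}_2F_1(-j,\ j+\mu-\kappa;\ \mu;\ -\xi H).
\tag{19}
$$

We begin with essential self-adjointness. In momentum space,

$$
A_N=-\frac{\omega^2}{2}\nabla\cdot\eta\nabla+H^{\mathcal F}-\frac{\omega^2}{2}\left(\frac{n\xi}{2}-\frac{\xi^2|p|^2}{4\eta}\right).
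$$

All terms after the first are bounded. It is thus enough to show that an $L^2$ solution of $-\nabla\cdot\eta\nabla\psi+\psi=0$ vanishes. Such a solution is smooth by ellipticity. Let $\vartheta_L(p)=\vartheta(p/L)$, where $\vartheta$ is a smooth compactly supported cutoff equal to $1$ on the unit ball. Testing the equation against $\vartheta_L^2\psi$ gives, for $L\ge1$,

$$
\|\vartheta_L\psi\|^2\le\int\eta\,|\nabla\vartheta_L|^2|\psi|^2\le C\int_{|p|\ge L}|\psi|^2 .
$$

Letting $L\to\infty$ shows that $\psi=0$. The projections onto the channels commute with $A_N$ and preserve smoothness and compact support. Hence the smooth compactly supported functions also form a core in each channel.

Next we separate variables, using

$$
\tfrac12\Delta_p\bigl(Yf(H)\bigr)=Y\,(Hf''+\mu f').
$$

Write $\psi=Y\,(1+t)^{-\kappa/2}f(t)$ with $t=\xi H$. Then $\|\psi\|^2$ is a constant multiple of $\int_0^\infty|f|^2t^{\mu-1}(1+t)^{-\kappa}dt$.

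In $A_N\psi$, the terms proportional to $tf/(1+t)$ cancel, because $(\kappa^2-1)/4=(\xi\omega)^{-2}$. The remaining action on $f$ is

$$
\xi\omega^2\left[-t(1+t)f''-\bigl(\mu+(\mu-\kappa+1)t\bigr)f'+\tfrac12\mu(\kappa-1)f\right].
$$

The substitution $t=\sinh^2y$ turns this into

$$
A_N=\frac1\xi+\frac{\xi\omega^2}{4}\left[(\mu-1)^2+J\right],
\tag{20}
$$

where

$$
J=-\frac{d^2}{dy^2}-\bigl((2\mu-1)\coth y+(1-2\kappa)\tanh y\bigr)\frac{d}{dy}-(\mu-\kappa)^2 .
$$

This is the Jacobi operator with parameters $(\mu-1,-\kappa)$. It acts on the half-line with weight $(\sinh y)^{2\mu-1}(\cosh y)^{1-2\kappa}$.

We now use the Plancherel theorem for the Jacobi transform [15, Section 2]. For $\mu>0$ and $\kappa>0$, consider the transform with kernel

$$
{}_2F_1\!\left(\frac{\mu-\kappa+i\nu}{2},\ \frac{\mu-\kappa-i\nu}{2};\ \mu;\ -\sinh^2y\right).
$$

The theorem states that it extends to a unitary map from this weighted $L^2$ space onto the $L^2$ space of a measure with two parts. One part is equivalent to Lebesgue measure on $\nu>0$. The other consists of atoms at $\nu=i(\kappa-\mu-2j)$, for the integers $j\ge0$ with $\kappa-\mu-2j>0$. On even smooth functions of compact support, the transform carries $J$ into multiplication by $\nu^2$.

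These functions form a core, so the transform diagonalizes $A_N$ in the channel. Replacing $J$ by $\nu^2$ in (20) gives (17) and (18). Evaluating the kernel at the atoms and multiplying $\psi$ by $\eta^{-1/2}$ gives (19). ∎

The condition in (18) can be stated without reference to channels. *For any particle number and either statistics, the bound states of the twisted oscillator correspond one-to-one to the undeformed states of total energy*

$$
E^0<\sqrt{\omega^2+4/\xi^2}.
\tag{21}
$$

Only finitely many states of the undeformed Fock space satisfy (21). For bosons, bound states exist exactly when $Nd<2\kappa$, so

$$
N_c=\left\lceil\frac{2\kappa}{d}\right\rceil-1 .
$$

For larger $N$ the spectrum is purely absolutely continuous. Since $e_1=\omega d/2$, this agrees with (16).

For $Nd>2$, comparing (17) with Theorem 1(b) also gives $\theta_N=(1-\omega/E_N^0)^2$. The rate $N^{-1}$ in Theorem 2 is therefore sharp for bosonic oscillators.

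## 6. Conclusions

We have extended the Jordanian construction of [1] to all homogeneous confining potentials, with self-adjoint Hamiltonians in every bosonic and fermionic sector. Among polynomials, only homogeneous ones (up to a constant) admit a metric depending on $H$ alone.

The interactions fixed by the coproduct change the spectrum qualitatively. For $Nd>2\lambda$ the essential spectrum is the half-line starting at $\xi^{-1}+b_N\xi^\lambda$. The lowest energy is given asymptotically by (1), which involves only the undeformed one-particle levels. For large $N$, the ground state disappears when the undeformed kinetic energy reaches $1/\xi$. For the oscillator, the complete spectral resolution is known for every $N$.

These results bear on the finite-temperature applications proposed in [1]. In a sector with essential spectrum, the Boltzmann operator is not compact, so the canonical partition function diverges at every temperature. For the oscillator this happens for every $N\ge1$ and every $\xi>0$.

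Two questions remain open. For non-quadratic potentials we have not excluded eigenvalues embedded in the essential spectrum when $N>N_c$. For inhomogeneous polynomial potentials, any metric must depend on more than $H$, and we do not know when one exists.
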